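# Optimal Sorting of Evolving Data against an Adversary, with Noisy Comparisons

Claude

*Autonomous unpublished manuscript*

**Abstract.** An algorithm makes one comparison per step and must keep a list of $n$ items close to a hidden ranking that keeps changing. The known optimal results assume random changes, a constant rate of change, and correct comparisons. We remove all three assumptions. Suppose that $b$ adjacent swaps occur per step and that each comparison is correct with probability $1/2+\gamma$. We prove that the optimal expected Kendall tau error is $\Theta(\min\{n^2,\,nb/\gamma^2\})$ for adversarial swaps and $\Theta(\min\{n^2,\,n\sqrt b/\gamma\})$ for random swaps. One algorithm attains both bounds without knowing $b$ or how the swaps are chosen, even against an adaptive adversary.

## 1. Introduction

### The model

The hidden ranking $r_t$ and the maintained list $\pi_t$ are bijections from $n\ge2$ items to $[n]$. Initially they are arbitrary. Step $t$ has three parts.

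1. The algorithm picks two items and is told their order in $r_{t-1}$. The answer is flipped independently with probability $1/2-\gamma$, where $\gamma\in(0,1/2]$ is known.
2. The algorithm outputs $\pi_t$.
3. The *environment* chooses $r_t$. It may use the whole history, including the algorithm's past coin tosses.

A *swap* exchanges two items of consecutive ranks. A *rate-$b$ adversary* makes at most $b$ swaps of its choice per step. The *rate-$b$ random environment* makes $b$ independent uniformly random swaps per step.

Let $K(\pi,r)$ be the number of pairs ordered differently by $\pi$ and $r$, and let $F(\pi,r)=\sum_x|\pi(x)-r(x)|$. Diaconis and Graham [6] proved that $K\le F\le 2K$. The *error* at time $t$ is $K_t=K(\pi_t,r_t)$.

### Previous results

The following results are for random changes and correct comparisons.

- Anagnostopoulos, Kumar, Mahdian and Upfal [1] introduced the model and achieved error $O(n\log\log n)$. They proved that for $b=1$ every algorithm has $\mathbb EK_t=\Omega(n)$ for all sufficiently large $t$.
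- Besa, Devanny, Eppstein, Goodrich and Johnson [2] showed that repeated insertion sort has error $O(n)$ with high probability when $b=1$.
- Giakkoupis, Kiwi and Los [3] obtained $O(n)$ with high probability for every constant $b$, and for more general random local perturbations. For growing $b$, their bound on the maximum deviation gives $O(bn\log n)$. They raise the combination of evolving ranks and noisy comparisons as a question for their algorithm, and note that their analysis does not cover it.

Alpay and Sarıoğlu [5] recently studied rank certificates under random drift and recovery from isolated shocks, again with correct comparisons. Acharya and Mount [4] handle an adversary in a related problem, tracking labels on a tree. Their oracle locates a label relative to a *fixed vertex*, and their algorithm must be more than twice as fast as the adversary. Pairwise comparisons provide no such fixed reference points.

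To my knowledge, no $O(n)$ bound was known for adversarial swaps, or for noisy comparisons, at any rate $b\ge1$. The algorithms of [2, 3] make one adjacent exchange per comparison. A rate-2 adversary therefore drives their error to $\Omega(n^2)$ simply by reversing the ranking.

### New results

Our algorithm works in rounds of $T=\Theta(n/\gamma^2)$ steps. The *motion* in the round starting at time $s$ is
$$\Delta_s=\sum_x\ \max_{s\le t\le s+T}|r_t(x)-r_s(x)|.$$

**Theorem 1.** There are absolute constants $c,C>0$ and a randomized algorithm, given only $n$ and $\gamma$ and using polynomial time per step, with the following property. For every environment, every history up to the start $s$ of a round, and every $\lambda\ge1$, with probability at least $1-7e^{-\lambda}$,
$$K_{s+T}\le(1-c)K_s+C(\Delta_s+\lambda^3n).$$
Consequently, if $\mathbb E\Delta_s\le\Delta^*$ for every round, then $\mathbb EK_t=O(n+\Delta^*)$ for every $t\ge CT\log n$.

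**Theorem 2.** For all sufficiently large $n$, all integers $b\ge1$ and all $\gamma\in(0,1/2]$, the optimal expected error is as follows, with absolute implied constants.

| Environment | Optimal expected error |
|---|---|
| Rate-$b$ adversary | $\Theta(n\min\{n,\ b/\gamma^2\})$ |
| Rate-$b$ random | $\Theta(n\min\{n,\ \sqrt b/\gamma\})$ |

The algorithm of Theorem 1 attains both upper bounds at every $t\ge CT\log n$. The lower bounds hold for every algorithm at every sufficiently large $t$. The first needs only an oblivious adversary, which may depend on $t$.

When no single item moves very fast, we also obtain a high-probability guarantee like those in [2, 3].

**Theorem 3.** Fix $b$ and $\gamma$. There are an algorithm and a number $H=O(n\log^2n)$ such that the following holds for all $t\ge H$. Suppose the environment makes at most $b$ swaps per step. Suppose also that, with probability at least $1-p$, no item's rank varies by more than $\sqrt n$ during $[t-H,t]$. Then $K_t=O(n)$ with probability at least $1-p-O(1/n)$.

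In particular, with random swaps and noisy comparisons, $K_t=O(n)$ with probability $1-O(1/n)$.

These results concern a new algorithm; we do not analyze the algorithm of [3] under noise. Constants are not optimized.

### Approach

We build on the idea of Besa et al. [2]. An insertion pass pays for itself, because all but $n$ of its comparisons repair an inversion. The inversions it misses are *blocked* by misplaced items, and can be charged to counters that record how far each item has moved.

Two things prevent a direct use of this idea against an adversary. A comparison repairs only one inversion. Also, the charge is a sum of *squares* of counters, which an adversary can make huge.

We address the first by letting each insertion double its stride, so that a constant number of comparisons can certify many inversions. Each insertion starts at no less than half the final stride of the previous one, which keeps the pass linear. We address the second by locating densely scrambled intervals and starting each insertion at a stride that clears them. The blocked inversions can then be charged to the *plain sum* of the counters (Lemma 9).

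We also borrow doubling search [7], random-walk handling of noise [8], multiscale tests of sortedness [9], and ranking by number of wins [10].

## 2. Tools

All intervals are intervals of integers.

**Lemma 4 (close pairs).** Let $\rho$ be an injective integer-valued function on a finite set, and let $e\ge0$ be a function on that set. At most $4\sum_xe(x)$ pairs $\{x,y\}$ satisfy $|\rho(x)-\rho(y)|\le e(x)+e(y)$.

*Proof.* Charge each pair to an endpoint $x$ with the larger value of $e$. The other endpoint has $\rho$-value within $2e(x)$ of $\rho(x)$. ∎

**Lemma 5 (Vitali covering).** Scan a finite family of intervals by decreasing length, keeping each interval that is disjoint from those already kept. Then every interval of the family lies in the concentric triple of a kept interval that is at least as long.

*Proof.* It meets such a kept interval. ∎

**Lemma 6.** Let $X_1,X_2,\ldots\in[0,B]$ be an adapted sequence of bounded length, with conditional means $\mu_i$. With probability at least $1-e^{-\lambda}$, we have $\sum X_i\le2\sum\mu_i+\lambda B$.

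*Proof.* Since $e^u\le1+2u$ on $[0,1]$, the process $\exp(\sum_{i\le k}(X_i-2\mu_i)/B)$ is a supermartingale. Apply Markov's inequality. ∎

**Polls.** Let $P$ be a finite nonempty set of ordered pairs. A *poll of $P$ of size $q$* takes $\lceil q/\gamma^2\rceil$ steps. Each step draws a fresh uniform pair $(x,y)\in P$ and asks whether $x$ ranks above $y$. An answer $A\in\{0,1\}$ is recorded as $(A-1/2+\gamma)/(2\gamma)$.

- The *estimate* is the average record, clipped to $[0,1]$.
- The *true value* is the average, over the steps of the poll, of the fraction of pairs $(x,y)\in P$ for which $x$ currently ranks above $y$.
- The *error of the poll* is the absolute difference of these two numbers.

Given the past, each record has mean equal to the current fraction, and it lies in a range of length $1/(2\gamma)$. The Azuma–Hoeffding inequality therefore gives, for every environment,
$$\Pr[\text{error}\ge u\mid\text{history before the poll}]\le2e^{-8qu^2}.\tag{1}$$

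## 3. One round of the algorithm

The list is changed only at the end of a round. Name the items $1,\dots,n$ by their positions in the list. Add a dummy item $x$ for each $x\in\mathbb Z\setminus[n]$, with rank $x$ at all times. The algorithm itself simulates, with noise, any query that involves a dummy or compares an item with itself.

The round has a parameter $L<2n$, a power of two. Except in Section 7, $L$ is the least power of two that is at least $n$. The *scales* are $1,2,4,\dots,L$. Let $q$ be a large absolute constant, fixed in Section 4.

### Step 1: flag scrambled intervals

A *cell of scale $\ell$* is an interval $(i\ell,(i+5)\ell]$, with $i\in\mathbb Z$, that meets $[n]$. There are at most $11n/\ell$ such cells, and each real item lies in five of them. Any interval that meets $[n]$ and has at most $4\ell$ points lies in one of them. Write $\ell_I$ for the scale of a cell $I$.

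For each cell $I$ of each scale $\ell$, take a poll of size $q\sqrt\ell$ of $P=\{(x,y)\in I^2:x<y\}$. *Flag* $I$ if $|P|$ times the estimate is at least $\ell^2/512$.

Let $f(x)$ be the largest scale of a flagged cell containing $x$, or $0$ if there is none. Let $\mathcal D$ be the disjoint family obtained by applying Lemma 5 to the flagged cells, and put $D=\sum_{I\in\mathcal D}\ell_I^2$. The triple of a cell $I$ has $15\ell_I$ points, so
$$\sum_xf(x)\le15D.\tag{2}$$

### Step 2: gallop

For $x=1,\dots,n$ in turn, perform the following *right gallop*. Denote its final stride by $z^+(x)$, and set $z^+(0)=1$.

- Start with the stride $\ell$ equal to $a^+(x)=\max\{1,\ 2f(x),\ z^+(x-1)/2\}$.
- A *probe* is a poll of size $q$ of $\{(x,y):x<y\le x+\ell\}$. It answers *yes* if the estimate is at least $3/4$, and *no* otherwise.
- Probe repeatedly. As soon as the yeses at the current stride outnumber the noes at that stride, double $\ell$.
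- Stop as soon as $\ell=2L$, or the total number of noes in this gallop exceeds its number of doublings.

The probes that one gallop makes at one stride form a *visit*. Put $g^+(x)=z^+(x)/2$ if the gallop doubled at least once, and $g^+(x)=0$ otherwise. Let $G^+=\sum_xg^+(x)$.

Then perform the mirror-image *left gallops* for $x=n,\dots,1$, polling $\{(y,x):x-\ell\le y<x\}$. These define $a^-,z^-,g^-$ and $G^-$.

### Step 3: repair

Let $M=\max\{D,G^+,G^-\}$, and use the first case that applies.

**Case $M=D$.** For each $I\in\mathcal D$, let $J=I\cap[n]$. For each $x\in J$, take a poll of size $q$ of $\{(x,y):y\in J\}$. Sort $J$ within its own positions by these estimates.

**Case $M=G^+$.** For $S\subseteq[n]$, let $\operatorname{conf}(S)$ count the pairs $x,y\in S$ with $x<y\le x+g^+(x)$. Choose $S$ such that
$$\tfrac14\sum_{x\in S}g^+(x)-\operatorname{conf}(S)\ge G^+/64.\tag{3}$$
If each item is included independently with probability $1/8$, the left side has mean at least $G^+/32-G^+/64$. So the method of conditional expectations finds such an $S$. Give each $x\in S$ the key $x+g^+(x)+1/2$, give every other item $x$ the key $x$, and sort stably by key.

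**Case $M=G^-$.** Do the mirror image of the previous case.

In every case, no item moves more than $5L$ positions in the list.

**Lemma 7.** A round always uses $O(n/\gamma^2)$ comparisons. In a gallop that stops with stride less than $2L$, more than a third of the probes answer no.

*Proof.* Step 1 costs $O(\sum_\ell(n/\ell)\sqrt\ell/\gamma^2)=O(n/\gamma^2)$. Step 3 takes at most $n$ polls.

A gallop with $j$ doublings has at most $j+1$ noes, and its yeses exceed its noes by at most $j$. So it has at most $3j+2$ probes. If it stops below $2L$, it has exactly $j+1$ noes. This proves the second claim.

The right gallop of $x$ has $j\le\log_2z^+(x)-\log_2z^+(x-1)+1$. These bounds telescope to at most $n+\log_2(2L)\le3n$. The left gallops are symmetric, so there are $O(n)$ probes in total. ∎

We pad all rounds to the same length $T=\Theta(n/\gamma^2)$.

## 4. Analysis of a round

Condition on the history up to the start $s$ of the round. Write $r=r_s$, $K=K_s$, $\Delta=\Delta_s$ and $F=\sum_x|r(x)-x|$.

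**Proposition 8.** Suppose $|r(x)-x|\le L$ for all $x$. For every $\lambda\ge1$, with probability at least $1-7e^{-\lambda}$,
$$K_{s+T}\le(1-2^{-21})K+O(n+\Delta+\lambda^3L).$$

We assume this hypothesis throughout the section. Call a pair *unstable* if its true order is not constant during $[s,s+T]$. By Lemma 4, the number $U$ of unstable pairs is at most $4\Delta$.

We name the ways in which sampling can fail.

- A cell of scale $\ell$ is *faulty* if $|P|$ times the error of its poll exceeds $\ell^2/1024$.
- A probe is *faulty* if its error exceeds $1/8$.
- A visit or gallop is *bad* if it has at least one probe and at least a third of its probes are faulty.
- An item is *unlucky* if it lies in a faulty cell or one of its two gallops is bad.

Define
$$E_0=\sum_{x\text{ unlucky}}|r(x)-x|,\qquad E_1=\sum_{I\text{ faulty}}\ell_I^2,\qquad E_2=\sum_{\text{bad visits}}(\text{stride of the visit}).$$
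Let $E_3$ be the sum, over the polls of Step 3, of $|J|$ times the error of the poll. Finally, let $Z=\sum_x(z^+(x)+z^-(x))$.

We have $z^+(x)\le a^+(x)+2g^+(x)$. Summing over $x$ and using (2) gives
$$\sum_xz^+(x)\le n+30D+\tfrac12\sum_xz^+(x)+2G^+.$$
Together with the mirror-image inequality, this yields
$$Z\le4n+128M.\tag{4}$$

The next two lemmas hold for every outcome of the round.

### Blocked inversions are paid for by motion

**Lemma 9.** $K\le4Z+2E_0+384\Delta$.

*Proof.* For a threshold $v\in[n-1]$, let
$$A_v=\{x\le v:r(x)>v\},\qquad B_v=\{y>v:r(y)\le v\}.$$
Then $|A_v|=|B_v|$, and each item $x$ belongs to exactly $|r(x)-x|$ of these sets. Hence $K\le F=2\sum_v|A_v|$.

Fix $v$. Call an item, real or dummy, *high* if its rank exceeds $v$ throughout the round, *low* if its rank is at most $v$ throughout, and *mixed* otherwise. Let $m_v$ be the number of mixed items. Item $x$ is mixed for $\max_tr_t(x)-\min_tr_t(x)$ thresholds, so $\sum_vm_v\le2\Delta$.

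Call an item *shadowed* if it lies in an interval in which more than a $1/32$ fraction of the items are mixed. By Lemma 5, at most $96m_v$ items are shadowed.

Call $x\in A_v$ *excused* if it is unlucky, or shadowed, or $v-x<2z^+(x)$. Call $y\in B_v$ *excused* if it is unlucky, or shadowed, or $y-v<2z^-(y)$.

**Claim.** Either all of $A_v$ is excused or all of $B_v$ is excused.

Given the claim, $|A_v|$ is at most the number of excused items in $A_v\cup B_v$. Summed over $v$, the three kinds of excuse contribute at most $E_0$, $192\Delta$ and $2Z$, respectively. This gives the lemma.

To prove the claim, suppose that $x\in A_v$ and $y\in B_v$ are both unexcused. Neither is shadowed, so neither is mixed. Thus $x$ is high and $y$ is low. We first observe:

> (∗) Let $\ell$ be a scale with $\ell\ge a^+(x)$. An interval that contains $x$ and has at most $4\ell$ points cannot contain at least $\ell/16$ high items followed by at least $\ell/16$ low items.

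Otherwise, some cell of scale $\ell$ containing $x$ would have at least $\ell^2/256$ pairs that are inverted throughout the round. That cell is not faulty, so it would be flagged. Then $f(x)\ge\ell\ge a^+(x)\ge2f(x)$, which is impossible since $\ell\ge1$.

The hypothesis of Proposition 8 gives $v-x\le L$ and $y-v\le L$. Also $y-x\ge2\max\{z^+(x),z^-(y)\}$. So there is a scale $\ell^*$ with $2\ell^*\le y-x<4\ell^*$, and it satisfies
$$z^+(x),\ z^-(y)\le\ell^*\le L.$$

The right gallop of $x$ is not bad and stopped below $2L$. By Lemma 7, it contains a non-faulty no, at some stride $\ell_0\in[a^+(x),z^+(x)]$. We show by induction that for every scale $\ell\in[\ell_0,\ell^*]$,
$$(x,x+\ell]\text{ contains at least }\ell/16\text{ high items.}\tag{5}$$

*Base case.* The non-faulty no has true value below $7/8$. So at some moment more than $\ell_0/8$ items of $(x,x+\ell_0]$ rank above $x$. None of these is low. Since $x$ is not shadowed, at most $(\ell_0+1)/32\le\ell_0/16$ of them are mixed. The rest are high.

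*Inductive step.* Suppose (5) holds for $\ell$ and fails for $2\ell$. Then the number of low items in $(x+\ell,x+2\ell]$ is at least
$$\ell-\ell/8-(2\ell+1)/32\ge\ell/16.$$
So the interval $[x,x+2\ell]$ contradicts (∗).

Thus $(x,x+\ell^*]$ contains at least $\ell^*/16$ high items. By symmetry, $[y-\ell^*,y)$ contains at least $\ell^*/16$ low items. Since $x+\ell^*\le y-\ell^*$, these high items precede these low items. The interval $[x,y]$ has at most $4\ell^*$ points, which contradicts (∗). ∎

### The repair makes progress

**Lemma 10.** The new list $\pi'$ satisfies
$$K(\pi',r)\le K-M/1024+E_1+2E_2+4E_3+9U.$$

*Proof.* All inversions in this proof are with respect to $r$.

*Case $M=D$.* Fix $I\in\mathcal D$ and $J=I\cap[n]$. Let $u_J$ be the number of unstable pairs inside $J$. Pairs involving dummies are never out of order. So if $I$ is not faulty, its flag implies that $J$ initially has at least $\ell_I^2/1024-u_J$ inversions.

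For $x\in J$, let $\rho(x)=|\{y\in J:r(y)<r(x)\}|$. Then $|J|$ times the estimate for $x$ differs from $\rho(x)$ by at most
$$e(x)=|J|\cdot(\text{error of the poll for }x)+|\{y\in J:\{x,y\}\text{ is unstable}\}|.$$
A pair that is inverted after sorting satisfies $|\rho(x)-\rho(y)|\le e(x)+e(y)$. By Lemma 4, the sets $J$ together have at most $4E_3+8U$ inversions after sorting. They had at least $(D-E_1)/1024-U$ before, and no other pair changes order.

*Case $M=G^+$.* Write $g=g^+$. A pair $x<y$ can be reversed only if $x\in S$ and $y\le x+g(x)$. Such a pair is certainly reversed if $y\notin S$. Let $i(x)$ count the items $y\in(x,x+g(x)]$ with $r(y)<r(x)$. Then
$$K(\pi',r)-K\le\sum_{x\in S}\bigl(g(x)-2i(x)\bigr)+\operatorname{conf}(S).$$

Let $u(x)$ count the unstable pairs $\{x,y\}$ with $y>x$. If $g(x)>0$, the visit at stride $g(x)$ had a majority of yeses. There are two possibilities.

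- The visit is not bad. Then one of its yeses is non-faulty, so $i(x)+u(x)\ge5g(x)/8$. Hence $g(x)-2i(x)\le-g(x)/4+2u(x)$.
- The visit is bad. Then $g(x)$ is counted in $E_2$, and $g(x)-2i(x)\le-g(x)/4+2g(x)$.

By (3), $K(\pi',r)-K\le-G^+/64+2U+2E_2$. The case $M=G^-$ is symmetric. ∎

### Sampling errors are small

Put $\varepsilon=10^{-7}$. By (1), we can choose the constant $q$ so that the following hold, each conditionally on the history before the operation concerned.

- (a) A cell of scale $\ell$ is faulty with probability at most $\varepsilon e^{-2\sqrt\ell}$.
- (b) A poll of size $q$ has expected error at most $\varepsilon$.
- (c) A visit or gallop is bad with probability at most $\varepsilon$.

For (c), let $\eta$ bound the conditional probability that a probe is faulty. The probability that, for some $k\ge1$, at least $k/3$ of the first $k$ probes are faulty is at most $\sum_{k\ge1}2^k\eta^{k/3}$. This is at most $\varepsilon$ when $q$ is large.

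**Lemma 11.** With probability at least $1-7e^{-\lambda}$, all of the following hold:
$$E_0\le38\varepsilon K+6\lambda^3L,\qquad E_1\le O(n)+5\lambda^3L,$$
$$E_2\le4\varepsilon Z+\lambda L,\qquad E_3\le50\varepsilon D+5\lambda L.$$

*Proof.* The stride of a visit is at most $L$ and is known when the visit starts. The strides of all visits sum to at most $2Z$. So (c) and Lemma 6 give the bound on $E_2$.

In Step 3 we have $|J|\le5L$ and $\sum_J|J|^2\le25D$. So (b) and Lemma 6 give the bound on $E_3$.

Next, give the cells any fixed weights $0\le w(I)\le5\ell_IL$, and put $W=\varepsilon\sum_Iw(I)e^{-\sqrt{\ell_I}}$. We claim that with probability at least $1-2e^{-\lambda}$,
$$\sum_{I\text{ faulty}}w(I)\le3W+5\lambda^3L.\tag{6}$$
By (a) and Lemma 6, the cells with $\ell_I\le\lambda^2$ contribute at most $2W+5\lambda^3L$, except with probability $e^{-\lambda}$. The other cells contribute at most $e^{-\lambda}W$ in expectation. By Markov's inequality they contribute at most $W$, except with probability $e^{-\lambda}$. This proves (6).

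For $w(I)=\ell_I^2$ we have $W\le\sum_\ell11n\ell e^{-\sqrt\ell}=O(n)$. This bounds $E_1$.

For $w(I)=\sum_{x\in I}|r(x)-x|$ we have $W\le5\varepsilon F$, because the sum of $e^{-\sqrt\ell}$ over powers of two is less than $1$. So faulty cells contribute at most $15\varepsilon F+5\lambda^3L$ to $E_0$. By (c) and Lemma 6, bad gallops contribute at most $4\varepsilon F+\lambda L$. Now use $F\le2K$.

The failure probabilities sum to at most $7e^{-\lambda}$. ∎

**Proof of Proposition 8.** Assume the bounds of Lemma 11, and put $Q=n+\Delta+\lambda^3L$. Lemma 9 and (4) give $K\le512M+76\varepsilon K+O(Q)$. Hence
$$M\ge K/1024-O(Q).$$
Lemma 10 and (4) give
$$K(\pi',r)\le K-M/1024+1224\,\varepsilon M+O(Q)\le K-M/2048+O(Q).$$
Finally, $K_{s+T}\le K(\pi',r)+U$ and $U\le4\Delta$. Combining these inequalities proves the proposition. ∎

## 5. The upper bounds

**Proof of Theorem 1.** When $n\le L<2n$, the hypothesis of Proposition 8 always holds. This gives the first assertion. Integrating its tail bound yields
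$$\mathbb EK_{s+T}\le(1-c)\,\mathbb EK_s+O(n+\Delta^*).$$
Since $K_0\le n^2$, the expected error at round boundaries is $O(n+\Delta^*)$ after $O(\log n)$ rounds. Within a round the list is fixed, so $K_t\le K_s+4\Delta_s$. ∎

**Proof of the upper bounds in Theorem 2.** The bound $n^2$ is trivial.

Against a rate-$b$ adversary, $\Delta_s\le2bT=O(nb/\gamma^2)$, and Theorem 1 applies.

In the random environment, let $n\ge3$. Let $W_j$ be a walk from $0$ whose steps are $+1$ and $-1$ with probability $1/(n-1)$ each, and $0$ otherwise. As a process indexed by the number $j$ of swaps since time $s$, the rank of a fixed item $x$ has the law of
$$\varphi(r_s(x)+W_j),\tag{7}$$
where $\varphi:\mathbb Z\to[n]$ folds the line by reflections at $1/2$ and $n+1/2$. The map $\varphi$ is 1-Lipschitz and fixes $[n]$. By Doob's $L^2$ inequality,
$$\mathbb E\Delta_s\le n\,\mathbb E\max_{j\le bT}|W_j|\le2n\sqrt{2bT/(n-1)}=O(n\sqrt b/\gamma).$$
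Theorem 1 applies again. ∎

The adversarial bound uses only that each round contains $O(bT)$ swaps in expectation. It therefore also allows bursts. In particular, it covers the local perturbations of [3] assuming only a bounded first moment.

For a rate-$b$ adversary there is also a tail bound. Apply Theorem 1 with $\lambda+i$ to the $i$-th most recent complete round, and sum the recurrence. For $t\ge CT\log n$, this gives $K_t=O(nb/\gamma^2+\lambda^3n)$ with probability $1-O(e^{-\lambda})$.

## 6. The lower bounds

The environments in this section are oblivious. The next lemma uses the information bound on adaptive selection of Russo and Zou [11].

**Lemma 12.** Condition on the history up to a moment after which at most $m$ comparisons are made through time $t$. Write $r_t=h+X$ for a fixed vector $h\in\mathbb R^n$. Suppose that for all $a\in\{\pm1\}^n$ and $\theta>0$,
$$\mathbb Ee^{\theta\langle a,X\rangle}\le e^{\theta\mu+\theta^2\sigma^2/2}.$$
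Then every algorithm satisfies
$$4\,\mathbb EK_t\ge\mathbb E\|X\|_1-\mu-\sigma\sqrt{8\gamma^2m}.$$

*Proof.* Fix the algorithm's coins, and let $A$ be the sequence of remaining answers. Each answer has entropy at most $\ln2$. Given the earlier answers and the environment's choices, it has entropy $h_2(1/2-\gamma)$, where $h_2$ is binary entropy in nats. Hence the mutual information satisfies
$$I(X;A)\le m\bigl(\ln2-h_2(1/2-\gamma)\bigr)\le4\gamma^2m.$$

Let $a_x\in\{\pm1\}$ be the sign of $\pi_t(x)-h_x$, taking the sign of $0$ to be $+1$. The vector $a$ is a function of $A$. Apply the Donsker–Varadhan inequality $\mathbb E_P\psi\le\mathrm{KL}(P\|P')+\ln\mathbb E_{P'}e^\psi$, with $P$ the law of $X$ given $A$ and $P'$ the law of $X$. Averaging over $A$ gives
$$\theta\,\mathbb E\langle a,X\rangle\le I(X;A)+\theta\mu+\theta^2\sigma^2/2.$$
Optimizing $\theta$ yields $\mathbb E\langle a,X\rangle\le\mu+\sigma\sqrt{8\gamma^2m}$.

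If $a_xX_x<0$, then $|\pi_t(x)-r_t(x)|\ge|X_x|$. So in all cases $a_xX_x\ge|X_x|-2|\pi_t(x)-r_t(x)|$. Sum over $x$ and use $F\le2K$. ∎

Put $\beta=b/\gamma^2$ and $\delta=10^{-6}$. Let $n$ and $t$ be large.

**Bounded $\beta$.** If $\beta<2/\delta$, both claimed lower bounds are $\Omega(n)$. This follows from the lower bound of [1] stated in Section 1. Indeed, an algorithm for the rate-$b$ random environment can be simulated in the noiseless rate-1 environment, by using every $b$-th comparison and adding noise. Random swaps are also a valid oblivious adversary.

From now on assume $\beta\ge2/\delta$.

**Adversarial swaps.** Let $w=\lfloor\delta\min\{\beta,n\}\rfloor\ge1$. Take $\lfloor n/(2w)\rfloor$ disjoint blocks of $2w$ consecutive ranks. In each block, pair each rank $i$ in the first half with $i+w$. This gives $k\in[n/4,n/2]$ disjoint pairs.

The adversary transposes each pair independently with probability $1/2$. A transposition costs $2w-1$ swaps, so the adversary can do all of this within its last $nw$ available swaps up to time $t$. During that period there are $m\le nw/b\le\delta n/\gamma^2$ comparisons.

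Take $h=\mathbb Er_t$. Then $\|X\|_1=wk$. Moreover, $\langle a,X\rangle$ is a sum of $k$ independent centered variables in $[-w,w]$. So Lemma 12 applies with $\mu=0$ and $\sigma^2=w^2k$, and gives
$$4\,\mathbb EK_t\ge wk-w\sqrt{8\delta nk}\ge wk\bigl(1-\sqrt{32\delta}\bigr)=\Omega(n\min\{\beta,n\}).$$

**Random swaps.** Consider the last $N=\lfloor\delta(n-1)\min\{\beta,n^2\}\rfloor$ swaps up to time $t$. Let $h$ be the ranking just before them, and put $\tau=N/(n-1)$. Then $1\le\tau\le\delta n^2$, and again $m\le N/b\le\delta n/\gamma^2$.

Let $x_1,\dots,x_n$ be the items in their current true order. A swap at position $i$ changes $\langle a,X\rangle$ by $a_{x_i}-a_{x_{i+1}}\in[-2,2]$. The conditional mean of this change telescopes, and is at most $2/(n-1)$. By Hoeffding's lemma, Lemma 12 applies with $\mu=2\tau$ and $\sigma^2=4N$.

The walk in (7) has $\mathbb EW_N^2=2\tau$ and $\mathbb EW_N^4\le2\tau+12\tau^2\le14\tau^2$. The Paley–Zygmund and Chebyshev inequalities give
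$$\Pr[|W_N|\ge\sqrt\tau]\ge1/14,\qquad\Pr[|W_N|\ge n/4]\le32\delta.$$
If $n/4<h_x\le3n/4$ and $|W_N|<n/4$, then $\varphi$ fixes $h_x+W_N$. Hence
$$\mathbb E\|X\|_1\ge(n/2-1)(1/14-32\delta)\sqrt\tau\ge n\sqrt\tau/30.$$
Lemma 12 now gives
$$4\,\mathbb EK_t\ge n\sqrt\tau\left(\tfrac1{30}-2\sqrt\delta-\sqrt{32\delta}\right)=\Omega\bigl(n\min\{\sqrt\beta,n\}\bigr).$$
This completes the proof of Theorem 2. ∎

## 7. Proof of Theorem 3

Let $R=\sqrt n$, with $n$ large. Constants in this section may depend on $b$ and $\gamma$. We keep every item within $O(R)$ of its true rank, so that Proposition 8 applies with $L=O(R)$.

We use one standard fact. If $\pi$ is obtained by sorting real keys $\kappa$, then for every ranking $r$,
$$\|\pi-r\|\le2\|\kappa-r\|\quad\text{in both }\ell_1\text{ and }\ell_\infty.\tag{8}$$
This follows from the triangle inequality, because $\pi$ is a permutation closest to $\kappa$ in both norms.

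Two processes run on alternate steps. Each sees an environment of rate at most $2b$. We show that, outside sampling failures of total probability $O(1/n)$, the conclusion holds whenever no rank varies by more than $R$ during $[t-H,t]$.

**The guard.** This process repeatedly computes a coarse list by shrinking windows, in the style of [12]. A run starts with any list, and with $w$ the least power of two that is at least $n$. While $w\ge8R$, it does the following.

1. Name the items by their positions and add dummies as before.
2. For each $x$, take a poll of size $\Theta(\log n)$ of $\{(x,y):|y-x|\le3w\}$.
3. Sort by the keys $x-3w+(6w+1)\cdot\text{estimate}$, and halve $w$.

A run takes $O(n\log^2n)$ steps. By (1), with probability $1-O(1/n)$ all guard polls within $[t-H,t]$ have error at most $1/56$.

Consider a run inside this time window, and let $r$ be the ranking at its start. We claim that every position stays within $w$ of the corresponding rank in $r$. This is true initially. If it holds at the start of an iteration, every current rank is within $w+R\le3w/2$ of its position. So items more than $3w$ positions apart are correctly ordered, and the current rank of $x$ equals $x-3w$ plus the number of items below $x$ in its window. The key of $x$ is therefore within $w/8+R\le w/4$ of $r(x)$. By (8), the claim holds with $w/2$.

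Once one such run has finished, the latest guard list is always within $9R$ of the current ranking in $\ell_\infty$.

**The main process.** This process maintains the output list and works in phases. Fix a constant $k$ with $(1-2^{-21})^k\le1/8$. A phase has two parts.

1. Clip each item's position to within $9R$ of its position in the latest guard list, and sort by the clipped values.
2. Run $k$ rounds of Section 3, with parameters $L_0,8L_0,\dots,8^{k-1}L_0$. Here $L_0$ is the least power of two that is at least $36R$.

Clipping does not increase any item's distance from its true rank, and it makes that distance at most $18R$. By (8), part 1 multiplies the Kendall error by at most $4$ and leaves maximum displacement at most $36R$. A round with parameter $L$ raises a maximum displacement of at most $L$ to at most $L+5L+R\le8L$. So the hypothesis of Proposition 8 holds in every round of the phase.

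Apply the proposition with $\lambda=n^{1/6}$. Then $\lambda^3L=O(n)$, and the motion per round is $O(n)$. The failure probabilities of all rounds in the window sum to $O(1/n)$. Outside these failures, each phase turns an error of $K$ into at most $K/2+O(n)$, and the error during the phase is at most $4K+O(n)$.

Choose $H=O(n\log^2n)$ so that the window contains a complete guard run followed by at least $2\log_2n$ complete phases. Then $K_t=O(n)$.

Finally, in the random environment each swap involves a given item with conditional probability at most $2/(n-1)$. The item therefore takes part in $O(\log^2n)$ swaps in expectation during the window. A Chernoff bound and a union bound give $p=O(1/n)$. ∎
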